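\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Wave Front Sets and Exact Spectra]{Wave Front Sets and Exact Spectra of Induced and Restricted Representations}
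\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E45, 43A85}
\keywords{Wave Front Set, Induced Representation, Tempered Representation, Branching Problem, Discrete Series, Plancherel Formula, Stable Point}

\begin{abstract}
Let $H$ be a closed subgroup of a real reductive algebraic group $G$. We show that a single point of a wave front set, near which $H$ acts properly and freely, forces a given tempered representation into the support of an induced or restricted representation. Its parameter need not be large or regular. If $H$ is reductive and the point is stable, the multiplicity is infinite. If a stable point of $\WF(\pi)$ annihilates $\h$, then $\pi|_H$ contains the whole regular representation, and every irreducible admissible representation of $H$ is a quotient of the smooth vectors of $\pi$, subject only to matching central characters. We deduce complete decompositions for families of nonsymmetric homogeneous spaces, restrictions, and tensor products.
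\end{abstract}

\maketitle

\section{Introduction}

A unitary representation $(\pi,V_\pi)$ of a Lie group $G$ has a \emph{wave front set} $\WF(\pi)$. This closed invariant cone in $\g^*$ records the directions in which the matrix coefficients of $\pi$ fail to be smooth. It was introduced by Howe \cite{How}, following Kashiwara and Vergne \cite{KV}. We omit the customary factor of $i$, and we include $0$ in every wave front set. Hilbert spaces are separable and nonzero, and \emph{tempered} means weakly contained in the regular representation.

Let $H\subset G$ be a closed subgroup, let $q\colon\g^*\to\h^*$ be restriction, and let $\h^\perp=\ker q$. Harris, He, and \'Olafsson \cite{HHO} proved that $\WF(\Ind_H^G\tau)\supset q^{-1}(\WF(\tau))$. They also identified the wave front set of a tempered representation of a reductive group with the asymptotic cone of the coadjoint orbits attached to its support. These results, and the later ones of Harris--Weich \cite{HW} and Harris--Oshima \cite{HO}, describe spectra asymptotically. They show that infinitely many members of a family of representations occur, without naming any member. In this paper we use wave front sets to prove that a \emph{given} representation occurs.

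By a real reductive algebraic group we mean a subgroup of finite index in the real points of a connected reductive algebraic group over $\R$. To allow for the center, fix a finite subgroup $Z\subset H$ which is central in $G$, and a character $\chi$ of $Z$. In the three Theorems below, $Z$ acts by $\chi$ in every representation. We say that $\xi\in\g^*$ is \emph{principal} if its stabilizer in $H$ is $Z$ and it has a neighborhood $B$ for which
$$\{h\in H\mid hB\cap B\neq\emptyset\}$$
is relatively compact.

\begin{theorem}\label{thm:support}
Suppose $G$ is a real reductive algebraic group, $H\subset G$ is a closed subgroup, and $\pi$, $\tau$ are unitary representations of $G$, $H$. Assume there is a principal point $\xi\in\WF(\pi)$ with $q(\xi)\in\WF(\tau)$.
\begin{enumerate}[(a)]
\item If $\pi$ is irreducible and tempered, then $\pi\in\supp\Ind_H^G\tau$.
\item If $H$ is real reductive algebraic and $\tau$ is irreducible and tempered, then $\tau\in\supp(\pi|_H)$.
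\end{enumerate}
\end{theorem}

In particular, $\pi\in\supp L^2(G/H)$ as soon as $\pi$ is irreducible, tempered, and trivial on $Z$, and $\WF(\pi)\cap\h^\perp$ contains a principal point. The example of a cocompact lattice $H$ shows that the condition on $B$ cannot be omitted. The prototype for such a statement is the criterion of Kostant \cite{Kos2} and Matumoto \cite{Ma} for the existence of Whittaker functionals. In the other direction, when $H$ is spherical, Gourevitch and Sayag \cite{GS} showed that the open orbit in the annihilator variety of an irreducible distinguished representation meets $\h_\C^\perp$.

Now let $H$ be a reductive algebraic subgroup. We say that $\xi\in\g^*$ is \emph{stable} if $\xi\neq0$, its stabilizer in $H$ is $Z$, and the orbit $H_\C\cdot\xi$ is closed. Stable points are principal \cite[Corollary 2.5]{MFK}. We call $\pi$ and $\tau$ \emph{stably matched} if some stable $\xi\in\WF(\pi)$ has $q(\xi)\in\WF(\tau)$.

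If $\rho$ is a unitary representation of a reductive group, let $\rho_{\mathrm{ac}}$ be its largest subrepresentation that embeds in a multiple of the regular representation. Write
$$\rho_{\mathrm{ac}}\cong\int^\oplus\sigma^{\oplus m(\rho,\sigma)}\,d\mu(\sigma),$$
where $\mu$ is the Plancherel measure of the group. If $\sigma$ is a discrete series representation, then $m(\rho,\sigma)=\dim\Hom(\sigma,\rho)$.

\begin{theorem}\label{thm:mult}
Suppose $H\subset G$ are real reductive algebraic groups.
\begin{enumerate}[(a)]
\item Fix a unitary representation $\tau$ of $H$. Then $m(\Ind_H^G\tau,\pi)=\infty$ for Plancherel almost every $\pi\in\widehat G_{\mathrm{temp}}$ that is stably matched with $\tau$.
\item Fix a unitary representation $\pi$ of $G$. Then $m(\pi|_H,\tau)=\infty$ for Plancherel almost every $\tau\in\widehat H_{\mathrm{temp}}$ that is stably matched with $\pi$.
\item If $\pi$ and $\tau$ are stably matched and one of them is irreducible and tempered, then $\dim\Hom_H(V_\pi^\infty,V_\tau)=\infty$.
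\end{enumerate}
\end{theorem}

The conclusion is strongest when $q(\xi)=0$. Put $L^2(H,\chi)=\Ind_Z^H\chi$.

\begin{theorem}\label{thm:regular}
Suppose $H\subset G$ are real reductive algebraic groups, $\pi$ is any unitary representation of $G$, and $\WF(\pi)\cap\h^\perp$ contains a stable point.
\begin{enumerate}[(a)]
\item The restriction $\pi|_H$ contains $L^2(H,\chi)^{\oplus\infty}$. If $\pi$ is tempered, then $$\pi|_H\cong L^2(H,\chi)^{\oplus\infty}.$$
\item For every nonzero Banach representation $E$ of $H$, $$\dim\Hom_H(V_\pi^\infty,E)=\infty.$$ In particular, every irreducible Casselman--Wallach representation of $H$ is a quotient of $V_\pi^\infty$.
\end{enumerate}
\end{theorem}

This is the opposite extreme from Kobayashi's theory of admissible restrictions \cite{Ko}. By work of Kobayashi and Kitagawa (see the introduction of \cite{Ki}), an irreducible $\pi$ is admissible for $H$ exactly when $\WF(\pi)\cap\h^\perp=\{0\}$. Theorem \ref{thm:regular} says that one stable point in the same intersection makes everything occur.

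We give three applications. The first concerns the family of spaces in Section 8.3 of \cite{HHO}.

\begin{corollary}\label{cor:so}
Let $G=\SO(p,q)$ and $H=\prod_i\SO(p_i,q_i)$, with $p=\sum p_i$ and $q=\sum q_i$. If $6(p_i+q_i)\le\min(p,q)$ for all $i$, then
$$L^2(G/H)\cong L^2(G/Z),\qquad Z=H\cap\{\pm1\}.$$
Hence every discrete series representation of $G/Z$ occurs in $L^2(G/H)$ with infinite multiplicity.
\end{corollary}

Under weaker inequalities, Benoist and Kobayashi \cite{BK} proved that $L^2(G/H)$ is tempered, and \cite{HHO} proved that infinitely many members of each family of discrete series occur. Recently Maeda and Oshima \cite{MO} proved that $L^2(G/H)$ embeds in $L^2(G)$ and determined when it has a discrete series. We supply the reverse embedding, and we use their result for the equality.

\begin{corollary}\label{cor:split}
Let $G$ be the group of real points of a nontrivial split adjoint group, and let $H$ be a reductive algebraic subgroup. Assume that $H_\C$ has trivial generic stabilizer on $G_\C/P$ for every parabolic subgroup $P$ of semisimple rank one. Then the conclusions of Theorem \ref{thm:regular} hold for every unitary $\pi$ whose wave front set contains a regular nilpotent element. If $G=\operatorname{PGL}(n,\R)$, then $\Ind_H^G\tau$ contains $L^2(G)$ for every unitary $\tau$.
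\end{corollary}

The last application is an analogue of Burnside's theorem on tensor powers of a faithful representation of a finite group.

\begin{corollary}\label{cor:tensor}
Let $G$ be a connected, noncompact, linear simple Lie group, and let $\ell$ be the rank of $\g_\C$. Let $\pi_1,\dots,\pi_N$ be nontrivial irreducible unitary representations, and let $\chi$ be the product of their central characters. If $G$ is of Hermitian type, assume that no $\pi_i$ is a highest or lowest weight module. If $N\ge4\ell$, then $\pi_1\otimes\cdots\otimes\pi_N$ contains $L^2(G,\chi)^{\oplus\infty}$. The two are equivalent if some $\pi_i$ is tempered.
\end{corollary}

Linear growth in $\ell$ is necessary here. We note that our hypotheses are sufficient but not necessary, and that we do not treat points whose stabilizers have positive dimension.

The proofs use vectors that are microlocalized near $t\xi$ with $t\to\infty$. The use of such vectors, and the role of stability in integrating their matrix coefficients, come from the work of Nelson and Venkatesh \cite{NV} on Gan--Gross--Prasad pairs. The passage from integrals of matrix coefficients to Plancherel decompositions is also familiar (see \cite{Li} and \cite[Chapter 6]{SaV}). Two further ingredients yield exact results for arbitrary pairs. Lemma \ref{lem:transfer} turns estimates modulo $O(t^{-\infty})$ into weak containment of a fixed representation. Proposition \ref{prop:decay} finds $H$-invariant elements of $\U(\g)$ that make matrix coefficients decay along $H$ at any prescribed exponential rate, so that no integrability hypothesis is needed.

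\section{Wave Front Sets and Wave Packets}\label{sec:packets}

In this section, $G$ is any Lie group. Fix an inner product on $\g$ and an orthonormal basis $Y_1,\dots,Y_n$. Let $B(\xi,r)$ denote an open ball in $\g^*$, and let $\U(\g)$ be the complex enveloping algebra. The principal symbol of $D\in\U(\g)$ is the homogeneous polynomial $s_D$ on $\g^*$, normalized by $s_{-iY}(\xi)=\xi(Y)$. All estimates are for $t\to\infty$, and $c,C$ denote positive constants independent of $t$.

Suppose $\pi$ is a unitary representation, $t\ge1$, and $\xi\in\g^*$. For $Y\in\g$ and $v\in V_\pi^\infty$, put
$$Q_Y=-i\,d\pi(Y)-t\xi(Y),\qquad Q_j=Q_{Y_j},\qquad |v|_k=\max_{j_1,\dots,j_k}\|Q_{j_1}\cdots Q_{j_k}v\|.$$
We call $\xi$ the \emph{center} of these seminorms.

\begin{definition}
Let $t$ run through an unbounded subset of $[1,\infty)$, and let $\xi_t$ be a bounded family in $\g^*$. A family $v_t\in V_\pi^\infty$ is \emph{localized at $\xi_t$} if, with center $\xi_t$,
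$$|v_t|_k=O(t^{2k/3})\quad\text{for every }k\ge0.$$
If also $\|v_t\|=1$ and $\xi_t\to\xi$, then $v_t$ is a \emph{wave packet at $\xi$}.
\end{definition}

A fixed smooth vector is localized at $0$. Suppose $v_t$ is localized at $\xi_t$. Then $\pi(g)v_t$ is localized at $g\xi_t$, uniformly for $g$ in a compact set. If $D\in\U(\g)$ has order $d$, then $t^{-d}\pi(D)v_t$ is localized at $\xi_t$. Moreover, for fixed $X\in\g$,
\begin{equation}\label{eq:eigen}
\begin{aligned}
t^{-d}\pi(D)v_t&=s_D(\xi_t)v_t+O(t^{-1/3}),\\
\pi(\exp(X/t))v_t&=e^{i\xi_t(X)}v_t+O(t^{-1/3}).
\end{aligned}
\end{equation}
These facts follow from $-it^{-1}d\pi(Y)=\xi_t(Y)+t^{-1}Q_Y$.

The point of the next Lemma is that its constant does not depend on $g$.

\begin{lemma}\label{lem:sep}
Suppose $g\in G$ and $gB(\xi,r)\cap B(\xi',r)=\emptyset$. For smooth vectors $w,w'$, with seminorms centered at $\xi,\xi'$ respectively,
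$$|(\pi(g)w,w')|\le C_k(tr)^{-k}\big(|w|_k\|w'\|+\|w\|\,|w'|_k\big),$$
where $C_k$ depends only on $k$ and $n$.
\end{lemma}

\begin{proof}
The two sets are convex. Hence there are $0\ne Y\in\g$ and $a\in\R$ such that, with $Y'=\Ad(g^{-1})Y$,
$$\xi(Y')+r|Y'|\le a\le\xi'(Y)-r|Y|.$$
Let $P$ be the spectral projection of $-i\,d\pi(Y)$ for $(-\infty,ta)$. By the spectral theorem,
$$\|Pw'\|\le(tr|Y|)^{-k}\|Q_Y^kw'\|\le C_k(tr)^{-k}|w'|_k.$$
Since $\pi(g)^{-1}(1-P)\pi(g)$ is the spectral projection of $-i\,d\pi(Y')$ for $[ta,\infty)$, we likewise have $\|(1-P)\pi(g)w\|\le C_k(tr)^{-k}|w|_k$. Now write
$(\pi(g)w,w')=(\pi(g)w,Pw')+((1-P)\pi(g)w,w')$.
\end{proof}

Let $\lambda$ be the left regular representation. Forming $Q_j$ for both $\pi$ and $\lambda$, we have $Q_j\pi(f)=\pi(Q_jf)$ for $f\in C_c^\infty(G)$.

\begin{lemma}\label{lem:kernel}
Let $\Phi$ be a smooth real function near $g_0\in G$, and take as center $\xi(Y)=\frac{d}{ds}\Phi(\exp(sY)g_0)|_{s=0}$. Let $r\ge t^{1/2}$. Suppose $a$ is supported within distance $O(1/r)$ of $g_0$ and its derivatives of each order $k$ are $O(r^k)$. Then
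$$\sup|Q_{j_1}\cdots Q_{j_k}(e^{-it\Phi}a)|=O(r^k),$$
uniformly for $g_0$ in a compact set and $\Phi$ in a bounded subset of $C^\infty$.
\end{lemma}

\begin{proof}
We have $e^{it\Phi}Q_je^{-it\Phi}=-i\,d\lambda(Y_j)+te_j$, where $e_j$ is smooth and $e_j(g_0)=0$. As $t\le r^2$, the derivatives of order $l\ge0$ of $te_j$ are $O(r^{l+1})$ on the support of $a$. Apply the Leibniz rule.
\end{proof}

We recall two facts. The first is Howe's criterion (\cite[Theorem 1.4]{How}, \cite[Section 2]{HHO}). If $\xi\in\WF(\pi)$, then for all small neighborhoods $U$ of $e$ and $\Omega$ of $\xi$ there are $\varphi\in C_c^\infty(U)$ and $C$ such that
\begin{equation}\label{eq:howe}
\sup_{\eta\in\Omega}\|\pi(\varphi\, e^{-it\eta\circ\log})\|\ge t^{-C}
\end{equation}
for an unbounded set of $t$. The opposite sign convention negates all wave front sets and does not affect our Theorems.

Second, let $\pi$ be an irreducible tempered representation of a real reductive algebraic group. By \cite{R1,R2}, its character, pulled back to $\g$ and multiplied by the square root of the Jacobian of $\exp$, equals $\int e^{i\zeta(X)}d\beta(\zeta)$ near $0$. Here $\beta$ is a positive, invariant, tempered measure on a finite union $\mathcal O_\pi$ of regular coadjoint orbits. By \cite[Theorem 1.2]{HHO} or \cite{R3},
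\begin{equation}\label{eq:AC}
\WF(\pi)=\AC(\mathcal O_\pi),
\end{equation}
the set of limits $\lim\zeta_j/t_j$ with $\zeta_j\in\mathcal O_\pi$ and $t_j\to\infty$.

\begin{proposition}\label{prop:packets}
If $\xi\in\WF(\pi)$, then $\pi$ has a wave packet at $\xi$. If $G$ is real reductive algebraic and $\pi$ is irreducible and tempered, then the packet may be indexed by all large $t$.
\end{proposition}

\begin{proof}
For $\xi=0$, take a fixed smooth unit vector. Let $\xi\neq0$, and suppose \eqref{eq:howe} holds at $t$. Split $\varphi$ into $O(t^{n/2})$ functions supported in balls of radius $t^{-1/2}$, with derivatives of order $k$ of size $O(t^{k/2})$. For one of these functions $a$, some $\eta\in\Omega$, and some unit vector $u$, the vector $\pi(ae^{-it\eta\circ\log})u$ has norm at least $t^{-C}$. Let $v$ be its normalization. Lemma \ref{lem:kernel} gives $|v|_k=O(t^{C+k/2})$ for all $k$. The center is as close to $\xi$ as we wish if $U$ and $\Omega$ are small.

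Since the $Q_j$ are symmetric and $\|v\|=1$, we have $|v|_k^2\le|v|_{2k}$. Iterating, $|v|_k=O(t^{k/2+C/2^j})$ for every $j$. Thus, for each integer $l$, there is an unbounded set of $t$ for which some unit vector satisfies $|v|_k\le t^{2k/3}$ for $k\le l$, with center within $1/l$ of $\xi$. Letting $l$ tend to infinity slowly yields a wave packet.

For the second statement, it suffices to prove \eqref{eq:howe} for all large $t$. Choose balls $\Omega_2\Subset\Omega_1\Subset\Omega$ about $\xi$. By \eqref{eq:AC}, some orbit $G\zeta\subset\mathcal O_\pi$ meets $t\Omega_2$ for arbitrarily large $t$. The set $\{(t,g)\mid g\zeta\in t\Omega_2\}$ is semialgebraic. Hence for all large $t$ there is $g_t$, with $g_t$ and $g_t^{-1}$ of polynomial size, such that $g_t\zeta\in t\Omega_2$. Choose a neighborhood $W$ of $e$ with $W\Omega_2\subset\Omega_1$. Then $g_t^{-1}Wg_t$ contains a ball of radius $t^{-C}$ about $e$, and so
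$$\beta(t\Omega_1)\ge\beta(g_t^{-1}Wg_t\zeta)\ge t^{-C'}.$$

Take $0\le a\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_1$, and $\varphi_0\in C_c^\infty(\log U)$ equal to $1$ near $0$. The Fourier transform of $\varphi_0(X)\int a(\eta)e^{-it\eta(X)}d\eta$ is $(2\pi/t)^na(\cdot/t)$, up to an error which is $O(t^{-\infty})$ in the Schwartz space. Its integral against $\beta$ is therefore at least $t^{-C}$ in absolute value. By the character formula, there is a fixed $\varphi\in C_c^\infty(U)$ such that $f=\varphi e^{-it\eta\circ\log}$ satisfies $|\Tr\pi(f)|\ge t^{-C}$ for some $\eta\in\Omega$.

Finally, let $\Delta$ be a power of $1+\Omega_K$, where $\Omega_K\ge0$ is the Casimir operator of a maximal compact subgroup, so large that $\pi(\Delta)^{-1}$ has trace class. Then
$$|\Tr\pi(f)|^2\le C\|\pi(\Delta)\pi(f)\|^2\le C\|\pi(f)\|\,\|\pi(\Delta^2)\pi(f)\|\le t^C\|\pi(f)\|.$$
This proves \eqref{eq:howe}.
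\end{proof}

\section{Local Periods of Wave Packets}

Let $H$ be a closed subgroup of dimension $m$ in a Lie group $G$, with left Haar measure $dh$. Let $Z\subset H$ be finite and central in $G$. Let $\pi$ and $\tau$ be unitary representations of $G$ and $H$.

\begin{proposition}\label{prop:local}
Suppose $\xi\in\g^*$ has stabilizer $Z$ in $H$. Let $v_t\in V_\pi$ and $y_t\in V_\tau$ be wave packets at $\xi$ and $q(\xi)$ with the same index set. Let $D\in\U(\g)$ have order $d$ and $s_D(\xi)\ne0$. Let $\kappa\in C_c^\infty(H)$ satisfy $\kappa(e)\ne0$, and assume that $h\mapsto\kappa(h)\,\pi(h)\otimes\overline\tau(h)$ is $Z$-invariant. Then any neighborhood of the identity in $G\times H$ contains elements $(g_t,h_t)$ such that
$$w_t=t^{-d}\pi(D)\pi(g_t)v_t,\qquad z_t=\tau(h_t)y_t$$
satisfy, for large $t$,
$$\left|\int_H\kappa(h)(\pi(h)w_t,w_t)\overline{(\tau(h)z_t,z_t)}\,dh\right|\ge c\,t^{-m}.$$
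\end{proposition}

\begin{proof}
The family $v_t\otimes\overline y_t$ is a wave packet for $G\times H$ at $(\xi,-q(\xi))$, and this point annihilates the diagonal copy of $\h$. Replacing $G$ by $G\times H$, we may assume that $\tau$ is trivial and $\xi\in\h^\perp$.

Since the stabilizer of $\xi$ in $\h$ is zero, the map $g\mapsto q(g\xi)$ is a submersion at $e$. Since the stabilizer in $H$ is $Z$, we also have
\begin{equation}\label{eq:move}
|h\xi'-\xi'|\ge c\operatorname{dist}(h,Z)
\end{equation}
for $h\in\supp\kappa$ and $\xi'$ near $\xi$. Choose $0\le b\in C_c^\infty(G)$ with $b(e)>0$ and with sufficiently small support. Put $w_{t,g}=t^{-d}\pi(D)\pi(g)v_t$ and
$$I_t=\int_Gb(g)\int_H\kappa(h)(\pi(h)w_{t,g},w_{t,g})\,dh\,dg.$$
It suffices to show that $t^mI_t$ has a nonzero limit.

By \eqref{eq:move} and Lemma \ref{lem:sep} with $r=ct^{-1/4}$, the elements $h$ outside $Z\exp\{X\in\h\mid|X|\le t^{-1/4}\}$ contribute $O(t^{-k/12})$ for every $k$. Thus
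\begin{equation}\label{eq:It}
t^mI_t=|Z|\int_{X\in\h,\ |X|\le t^{3/4}}\widetilde\kappa(X/t)\Phi_t(X)\,dX+O(t^{-\infty}),
\end{equation}
where $\widetilde\kappa$ is smooth, $\widetilde\kappa(0)=\kappa(e)$, and
$$\Phi_t(X)=\int_Gb(g)\big(\pi(\exp(X/t))w_{t,g},w_{t,g}\big)\,dg.$$
By \eqref{eq:eigen}, $\Phi_t$ converges pointwise to
$$\Phi(X)=\int_Gb(g)|s_D(g\xi)|^2e^{i(g\xi)(X)}\,dg.$$
This is the Fourier transform of the pushforward of $b(g)|s_D(g\xi)|^2dg$ under the submersion $g\mapsto q(g\xi)$. The pushforward has a smooth density which is positive at $q(\xi)=0$. Hence $\int_\h\Phi>0$.

It remains to justify dominated convergence in \eqref{eq:It}. For families $w,w'$ localized at $\xi_t$, and $x\in\g$, put
$$F_{w,w'}(x)=e^{-it\xi_t(x)}(\pi(\exp x)w,w').$$
Express $\partial/\partial x_j$ in the left invariant vector fields $Y_k$, with coefficients $c_{jk}(x)$. Then $c_{jk}(0)=\delta_{jk}$, and
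$$\partial_jF_{w,w'}=i\sum_kc_{jk}F_{Q_kw,w'}+it\sum_k(c_{jk}-\delta_{jk})\xi_t(Y_k)F_{w,w'}.$$
For $|x|\le Ct^{-1/4}$, the last coefficient is $O(t^{3/4})$ and its derivatives are $O(t)$. By induction, the derivatives of order $k$ of $F_{w,w'}$ are $O(t^{3k/4})$ in this region.

Expanding $\Ad(g^{-1})D$ in a basis, we see that $\Phi_t(X)$ is a finite sum of integrals
$$\int_Gb_1(g)\,F_{w,w'}\big(\Ad(g^{-1})X/t\big)\,e^{i(g\xi_t)(X)}\,dg,$$
with $b_1$ smooth and supported in $\supp b$. Let $1\le|X|\le t^{3/4}$, so that $t^{-1/4}\le|X|^{-1/3}$. The derivatives of order $k$ in $g$ of the amplitude are
$$O\big((1+t^{-1/4}|X|)^k\big)=O(|X|^{2k/3}).$$
All derivatives of the phase are $O(|X|)$, and its gradient has length at least $c|X|$ by submersivity. Integrating by parts $k$ times gives $|\Phi_t(X)|\le C_k|X|^{-k/3}$. As $\Phi_t$ is also uniformly bounded, the Proposition follows.
\end{proof}

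\section{Supports of Induced and Restricted Representations}

In this section we prove Theorem \ref{thm:support}. Let $L$ be a real reductive algebraic group with maximal compact subgroup $K$. Using a closed algebraic embedding in some $\GL(N,\R)$, let $\|g\|\ge1$ be the larger of the operator norms of $g$ and $g^{-1}$. Put $f^*(g)=\overline{f(g^{-1})}$ and $\|f\|_{1,A}=\int|f(g)|\,\|g\|^Adg$. We use two facts about an irreducible tempered representation $\sigma$ of $L$.

First, there is a continuous seminorm $S$ on $V_\sigma^\infty$ with $|(\sigma(g)u,w)|\le\Xi(g)S(u)S(w)$, where $\Xi$ is Harish-Chandra's function. This follows from \cite[Theorem 2]{CHH} by summing over $K$-types. The integral of $\Xi^2$ over $\{\|g\|\le R\}$ grows polynomially in $\log R$. Hence, for $F$ supported in this set,
\begin{equation}\label{eq:RD}
|(\sigma(F)u,w)|\le C(1+\log R)^C\|F\|_2\,S(u)S(w).
\end{equation}
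Second, let $\mathcal S(L)$ be the space of smooth functions all of whose derivatives have finite norms $\|\cdot\|_{1,A}$. If $w\ne0$ is $K$-finite, then $F\mapsto\sigma(F)w$ maps $\mathcal S(L)$ onto $V_\sigma^\infty$. This is the Casselman--Wallach theorem (\cite[Chapter 11]{Wa}, \cite{BeKr}).

\begin{lemma}\label{lem:transfer}
Let $\rho$ be a unitary representation of $L$, and let $\sigma$ be irreducible and tempered. Suppose that, for an unbounded set of $t$, we have $x_t\in V_\rho$, $u_t\in V_\sigma^\infty$, and continuous functions $\varphi_t$ supported in a fixed compact set, with the following properties.
\begin{enumerate}[(i)]
\item The quantities $\|x_t\|$ and $\sup|\varphi_t|$, and each continuous seminorm of $u_t$, grow at most polynomially in $t$.
\item There is $A$ such that $|(x_t,\rho(g)x_t)-\varphi_t(g)|\le C_Nt^{-N}\|g\|^A$ for all $g$ and $N$.
\item $|(\sigma(\varphi_t)u_t,u_t)|\ge t^{-C}$.
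\end{enumerate}
Then $\sigma\in\supp\rho$.
\end{lemma}

\begin{proof}
Suppose not. Then $\|\sigma(f_0)\|>\|\rho(f_0)\|$ for some $f_0\in C_c^\infty(L)$ which is $K$-finite on both sides. A suitable multiple $f$ of a convolution power of $f_0^**f_0$ satisfies
$$f^*=f,\qquad\|\rho(f)\|\le\tfrac12,\qquad\sigma(f)w=w$$
for some $K$-finite $w\neq0$. By the Casselman--Wallach theorem and the open mapping theorem, $u_t=\sigma(F_t)w$ with $\|F_t\|_{1,1}\le t^C$. Substitute this for the second $u_t$ in (iii). We find $g_t\in L$ with
\begin{equation}\label{eq:gt}
|(\sigma(g_t)\sigma(\varphi_t)u_t,w)|\ge t^{-C}\|g_t\|.
\end{equation}
The left side grows at most polynomially, and hence so does $\|g_t\|$.

Fix a large number $M$. Put $k=\lceil M\log_2t\rceil$ and $E=f^{*k}*\delta_{g_t}$. Then $\|\rho(E)\|\le t^{-M}$. For a constant $C_M$, we have $\|E\|_{1,A}\le t^{C_M}$, and $E*\varphi_t$ is supported in $\{\|g\|\le t^{C_M}\}$. The left side of \eqref{eq:gt} equals $|(\sigma(E*\varphi_t)u_t,w)|$. Since the radius enters \eqref{eq:RD} only through its logarithm,
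$$\|E*\varphi_t\|_2^2\ge t^{-C_1}$$
for large $t$, with $C_1$ independent of $M$.

On the other hand, put $F=E^**E*\varphi_t$. By (ii),
$$\|E*\varphi_t\|_2^2=\int_LF\,\overline{\varphi_t}=(\rho(F)x_t,x_t)+O(t^{-\infty})\|F\|_{1,A}\le t^{C_2-2M}+O(t^{-\infty}),$$
with $C_2$ independent of $M$. For $2M>C_1+C_2$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
In either case, Proposition \ref{prop:packets} gives wave packets at $\xi$ and $q(\xi)$ with a common index set. Since $\xi$ is principal, we may choose $r>0$ and a $Z$-invariant $\kappa\in C_c^\infty(H)$, with $0\le\kappa\le1$, such that
\begin{equation}\label{eq:kappa}
\kappa(h)=1\quad\text{whenever}\quad hB(\xi,2r)\cap B(\xi,2r)\ne\emptyset.
\end{equation}
Let $d'h=\Delta_H(h)^{-1/2}dh$, where $\Delta_H$ is the modular function. This measure is invariant under inversion. Proposition \ref{prop:local} with $D=1$ gives localized unit vectors $w_t\in V_\pi$ and $z_t\in V_\tau$, where the center $\xi_t'$ of $w_t$ lies in $B(\xi,r)$, such that
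\begin{equation}\label{eq:period}
\left|\int_H\kappa(h)(\pi(h)w_t,w_t)\overline{(\tau(h)z_t,z_t)}\,d'h\right|\ge c\,t^{-m}.
\end{equation}

For (b), apply Lemma \ref{lem:transfer} with $\rho=\pi|_H$, $\sigma=\tau$, $x_t=w_t$, $u_t=z_t$, and $\varphi_t(h)=\kappa(h)(w_t,\pi(h)w_t)$. Condition (i) is clear, (ii) follows from Lemma \ref{lem:sep} and \eqref{eq:kappa}, and (iii) is \eqref{eq:period}.

For (a), we first construct a function that reproduces $w_t$. Put $M=12(m+1)$. Choose $a\in C_c^\infty(\g)$ with integral $1$ whose moments of orders $1,\dots,M-1$ vanish. Let $f_t(g)\,dg$ be the pushforward under $\exp$ of
$$t^{3n/4}a(t^{3/4}X)\,e^{-it\xi_t'(X)}\,dX.$$
We have $e^{-it\xi_t'(X)}\pi(\exp X)=e^{iQ_X}$, and $\|Q_X^Mw_t\|=O(t^{-M/12})$ for $|X|=O(t^{-3/4})$. Taylor's formula therefore gives
\begin{equation}\label{eq:reproduce}
\pi(f_t)w_t=w_t+O(t^{-m-1}).
\end{equation}
By Lemma \ref{lem:kernel}, $|f_t|_k=O(t^{n+3k/4})$ in the left regular representation, with center $\xi_t'$.

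Recall that $\rho=\Ind_H^G\tau$ acts by left translation on the completion of $C_c(G)\otimes V_\tau$ for the semidefinite form
\begin{equation}\label{eq:ind}
(f\otimes y,f'\otimes y')=\int_H(R(h)f,f')_{L^2(G)}\,(\tau(h)y,y')\,d'h,
\end{equation}
where $R$ is the right regular representation. Put $x_t=f_t^*\otimes z_t$. A change of variables gives
\begin{equation}\label{eq:coef}
(x_t,\rho(g)x_t)=\int_H(f_t^**\delta_h*f_t)(g)\,\overline{(\tau(h)z_t,z_t)}\,d'h.
\end{equation}
Let $\varphi_t(g)$ be the same integral with the factor $\kappa(h)$ inserted. We apply Lemma \ref{lem:transfer} with $\sigma=\pi$ and $u_t=w_t$. Condition (i) is clear, and (iii) follows from \eqref{eq:period} and \eqref{eq:reproduce}.

For (ii), note that $(f_t^**\delta_h*f_t)(g)=(\lambda(h)R(g)f_t,f_t)$ and $|R(g)f_t|_k=|f_t|_k$. By Lemma \ref{lem:sep}, the integrand in \eqref{eq:coef} is $O(t^{-\infty})$ where $\kappa(h)\ne1$, uniformly in $g$ and $h$. It vanishes unless $\|h\|\le C\|g\|$. The subset of $G$ defined by this inequality is covered by polynomially many (in $\|g\|$) left translates of a fixed compact neighborhood of $e$. Each translate meets $H$ in a set of bounded left Haar measure, and $\Delta_H(h)^{-1/2}$ is bounded by a power of $\|h\|$. So the range of integration has measure $O(\|g\|^A)$ for some $A$. This proves (ii), and the Theorem follows.
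\end{proof}

\section{Invariant Operators and the Decay of Matrix Coefficients}

From now on, $H\subset G$ are real reductive algebraic groups. Write $H=K_H\exp(\mathfrak a)K_H$, where $K_H$ is compact and $\mathfrak a$ is the Lie algebra of a maximal split torus. A \emph{Sobolev seminorm} is an expression $S(u)=\sum_j\|\pi(A_j)u\|$ with finitely many $A_j\in\U(\g)$.

\begin{proposition}\label{prop:decay}
Suppose $\xi$ is stable and $N>0$. There are $D\in\U(\g)^H$ with $s_D(\xi)\neq0$ and a Sobolev seminorm $S$ such that
\begin{equation}\label{eq:decay}
|(\pi(h)\pi(D)u,u')|\le\|h\|^{-N}S(u)S(u')
\end{equation}
for every unitary representation $\pi$ of $G$, all $u,u'\in V_\pi^\infty$, and all $h\in H$.
\end{proposition}

We begin with the algebraic part. Let $0\ne Y\in\mathfrak a$ be the differential of a cocharacter. It grades $\U=\U(\g)$ and $\mathcal P=\C[\g_\C^*]=\gr\U$ by integer weights. For $l\ge1$, put
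$$I_Y=\sum_{k\ge l}\U_{-k}\,\U.$$
This is a right ideal which is preserved by left multiplication by $\U_0$. Hence $I_Y\cap\U^H$ is a two-sided ideal of $\U^H$.

\begin{lemma}\label{lem:ideal}
If $\xi$ is stable, then some $D_Y\in I_Y\cap\U^H$ has $s_{D_Y}(\xi)\ne0$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\g_\C^*$ be the fixed space of $Y$, and let $M$ be the centralizer of $Y$ in $H_\C$, a reductive group. The points of $\g_\C^*$ whose stabilizer in $H_\C$ has positive dimension form a closed invariant set. This set contains $\Sigma$ and is disjoint from the closed orbit $H_\C\xi$. Hence there is a homogeneous $p\in\mathcal P^H$ with $p|_\Sigma=0$ and $p(\xi)\neq0$.

Consider the filtered right $\U^H$-module $\mathcal A=(\U/I_Y)^M$. The ideal $\gr I_Y$ contains $J=\sum_{k\ge l}\mathcal P_{-k}\mathcal P$. So $\gr\mathcal A$ is a quotient of the Noetherian ring $(\mathcal P/J)^M$. Restriction maps this ring onto $\C[\Sigma]^M$. The kernel is nilpotent: if a polynomial of weight zero vanishes on $\Sigma$, then each of its monomials contains a variable of negative weight, so its $l$th power lies in $J$.

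By Luna's theorem \cite{Lu}, if a reductive group acts on an affine variety $X$ and $T$ is a reductive subgroup, then $\C[X^T]^{N(T)}$ is finite over the ring of invariants of $X$. We take for $T$ the image of our cocharacter. As $M$ has finite index in $N(T)$, the ring $\C[\Sigma]^M$ is finite over $\mathcal P^H$. Therefore $\gr\mathcal A$ is a finitely generated module over $\mathcal P^H=\gr\U^H$, and it is killed by a power of $p$.

The same then holds for the associated graded module of the submodule $\U^H/(I_Y\cap\U^H)\subset\mathcal A$, with its induced filtration. This filtration is therefore good. The support of the associated graded module does not depend on the good filtration. Using the quotient filtration instead, we conclude that a power of $p$ lies in $\gr(I_Y\cap\U^H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
If $\mathfrak a=0$, take $D=1$. Otherwise, note that $\mathfrak a$ acts faithfully on $\g$, because $\xi$ has finite stabilizer. The kernels of its weights cut $\mathfrak a$ into finitely many pointed rational cones. Choose a cocharacter $Y$ on each extreme ray of these cones, and let $D$ be the product of the elements $D_Y$, in any order. Then $s_D(\xi)\ne0$, and $D\in I_Y$ for every chosen $Y$.

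Let $h=k\exp(X)k'$ with $k,k'\in K_H$ and $X\in\mathfrak a$. Write $X$ as a nonnegative combination of the generators of a cone containing it. One generator $Y$ has a coefficient $s\ge c|X|$, where $c$ is independent of $l$. No weight changes sign on the cone, so each weight $\alpha$ with $\alpha(Y)<0$ satisfies $\alpha(X)\le s\alpha(Y)$.

By the Poincar\'e--Birkhoff--Witt theorem, $D=\sum_jA_jB_j$, where $B_j\in\U$ and $A_j$ is a product of $\mathfrak a$-weight vectors in $\g$ whose $Y$-weights are negative and have sum at most $-l$. The $\mathfrak a$-weight $\alpha_j$ of $A_j$ thus satisfies $\alpha_j(X)\le-cl|X|$. Since $D$ commutes with $k'$,
$$(\pi(h)\pi(D)u,u')=\sum_je^{\alpha_j(X)}\big(\pi(\exp X)\pi(B_j)\pi(k')u,\ \pi(A_j)^*\pi(k^{-1})u'\big).$$
This is at most $e^{-cl|X|}S(u)S(u')$ in absolute value, for a suitable $S$. As $\|h\|\le Ce^{C|X|}$, it suffices to take $l$ large.
\end{proof}

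\section{Multiplicities in Induced and Restricted Representations}\label{sec:mult}

Theorems \ref{thm:mult} and \ref{thm:regular} both rest on the following Lemma. We write $Du$ for $\pi(D)u$.

\begin{lemma}\label{lem:rank}
Suppose $\xi$ is stable, and suppose $\pi$ and $\tau$ have wave packets at $\xi$ and $q(\xi)$ with the same index set. Let $\omega\in C^\infty(H)$ satisfy $\omega(e)\ne0$ and $\int_H|\omega(h)|\,\|h\|^{-N/2}dh<\infty$, and assume that $\omega(h)\,\pi(h)\otimes\overline\tau(h)$ is $Z$-invariant. If $D$ satisfies \eqref{eq:decay} and $s_D(\xi)\ne0$, then the sesquilinear form
$$\mathcal B(u\otimes\overline y,u'\otimes\overline{y'})=\int_H\omega(h)\,(\pi(h)Du,Du')\,\overline{(\tau(h)y,y')}\,dh$$
on the algebraic tensor product $V_\pi^\infty\otimes\overline{V_\tau}$ has infinite rank.
\end{lemma}

\begin{proof}
An invariant polynomial separates the closed orbits $\{0\}$ and $H_\C\xi$. We may therefore choose $r$ and $\kappa$ as in \eqref{eq:kappa} so that, in addition, $H\cdot B(\xi,2r)$ does not meet $B(0,r)$. Apply Proposition \ref{prop:local} to $\kappa\omega$. We obtain localized families $w_t=Du_t$ and $z_t$, where the center of $w_t$ lies in $B(\xi,r)$ and $S(u_t)\le t^C$. Put $x_t=u_t\otimes\overline z_t$.

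Where $\kappa(h)\ne1$, the coefficient $(\pi(h)w_t,w_t)$ is $O(t^{-\infty})$ uniformly in $h$, by Lemma \ref{lem:sep}. It is also $O(t^C\|h\|^{-N})$, by \eqref{eq:decay}. The geometric mean of these bounds is $O(t^{-\infty})\|h\|^{-N/2}$. Hence
$$|\mathcal B(x_t,x_t)|\ge c\,t^{-m}.$$
If $u$ is fixed, then $Du$ is localized at $0$, so the same two bounds hold for $(\pi(h)w_t,Du)$ and $(\pi(h)Du,w_t)$ on all of $H$. Thus $\mathcal B(x_t,x)$ and $\mathcal B(x,x_t)$ are $O(t^{-\infty})$ for each fixed $x$. A form of finite rank satisfies an identity $\mathcal B(x,x')=\sum_j\mathcal B(x,e_j)\mathcal B(e_j',x')$ with finitely many fixed vectors. This would give $\mathcal B(x_t,x_t)=O(t^{-\infty})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Take $\omega=1$ and $N$ large. Choose countably many elements $D$ satisfying \eqref{eq:decay} such that the open sets $\{s_D\neq0\}$ cover the stable points. If $\pi$ and $\tau$ are as in (c), then by Proposition \ref{prop:packets} and Lemma \ref{lem:rank}, $\mathcal B$ has infinite rank for one of these $D$. The maps
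\begin{equation}\label{eq:T}
T_{u',y'}(u)=\int_H(\pi(h)u,Du')\,\tau(h^{-1})y'\,dh
\end{equation}
are continuous and $H$-equivariant on $V_\pi^\infty$, and $(T_{u',y'}(Du),y)=\mathcal B(u\otimes\overline y,u'\otimes\overline{y'})$. They span an infinite dimensional space, which proves (c).

For (a) and (b), it now suffices to show, for fixed $D$, that the multiplicity is at least the rank of $\mathcal B$ almost everywhere. Let $L$ be $G$ or $H$. The Plancherel theorem gives $L^2(L)=\int^\oplus V_\sigma\otimes\overline{V_\sigma}\,d\mu(\sigma)$, with $\lambda$ acting on the first factor and $R$ on the second. Suppose $J\colon L^2(L)^k\to V_\rho$ is bounded and intertwines $\lambda^{\oplus k}$ with $\rho$. Then $J^*J=\int^\oplus1\otimes M_\sigma\,d\mu$ for operators $M_\sigma$ on $\overline{V_\sigma}^{\,k}$. By the polar decomposition, $\rho$ contains $(\ker J)^\perp$. Hence
\begin{equation}\label{eq:rank}
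m(\rho,\sigma)\ge\operatorname{rank}M_\sigma\quad\text{almost everywhere.}
\end{equation}

For (b), let $u_1,\dots,u_k\in V_\pi^\infty$, and put $JF=\sum_a\pi(F_a)Du_a$ for $F\in C_c(H)^k$. Then
$$(JF,JF')=\sum_{a,b}\int_H(\pi(h)Du_a,Du_b)\,(R(h)F_a,F_b')\,dh.$$
By \eqref{eq:decay}, $J$ is bounded. The formula shows that $M_\tau$ represents $\mathcal B$ on the vectors $\sum_au_a\otimes\overline y_a$. Let the $u_a$ run through a countable dense subset of $V_\pi^\infty$. By continuity of $\mathcal B$, the supremum of the resulting ranks is the rank of $\mathcal B$. Now apply \eqref{eq:rank}.

For (a), let $y_1,\dots,y_k\in V_\tau$, and let $f_1,\dots,f_k\in C_c^\infty(G)$ be real. The complex conjugate $\overline D$ also satisfies an estimate \eqref{eq:decay}, as one sees by passing to conjugate representations. Put $R_a=R(\overline D)R(f_a)$ and $JF=\sum_aR_aF_a\otimes y_a$ for $F\in C_c(G)^k$. By \eqref{eq:ind},
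$$(JF,JF')=\sum_{a,b}\int_H(R_b^*R(h)R_aF_a,F_b')\,(\tau(h)y_a,y_b)\,dh.$$
Applying \eqref{eq:decay} to $R$ gives $\|R_b^*R(h)R_a\|\le C\|h\|^{-N}$. So $J$ is bounded, and $M_\pi$ represents the complex conjugate of $\mathcal B$ on the vectors $\sum_a\pi(f_a)u_a\otimes\overline y_a$ with $u_a\in V_\pi$. Let the $y_a$ run through a countable dense set and the $f_a$ through an approximate identity, and apply \eqref{eq:rank} as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\xi\in\WF(\pi)\cap\h^\perp$ be stable. As $0$ lies in every wave front set, $\pi$ is stably matched with every $\tau$. By Theorem \ref{thm:mult}(b), $(\pi|_H)_{\mathrm{ac}}\cong L^2(H,\chi)^{\oplus\infty}$.

Suppose $\pi$ is tempered. For $X\in\mathfrak a$, let $\rho_\g(X)$ and $\rho_\h(X)$ be half the sums of the positive eigenvalues of $\operatorname{ad}X$ on $\g$ and $\h$. A nonzero $X$ acts nontrivially on $\g/\h$, since it does not fix $\xi$. Its trace there is zero, so $\rho_\g(X)>\rho_\h(X)$. By \cite{CHH} and Harish-Chandra's estimate for $\Xi$, the $K$-finite matrix coefficients of $\pi$ are $O((1+|X|)^Ce^{-\rho_\g(X)})$ on $K_H\exp(X)K_H$. The density of the Haar measure of $H$ is $O(e^{2\rho_\h(X)})$, so these coefficients lie in $L^2(H)$. Hence $\pi|_H=(\pi|_H)_{\mathrm{ac}}$ (see \cite[Proposition 2.1]{MO}). This proves (a).

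For (b), let $\sigma$ be the action on $E$. Its operator norm is bounded by a multiple of a power of $\|h\|$. Choose a smooth vector $y\in E$ and $y^*\in E^*$ with $y^*(y)=1$. Apply Lemma \ref{lem:rank} with $\tau$ trivial, $\omega(h)=y^*(\sigma(h^{-1})y)$, and $N$ large. As in \eqref{eq:T}, the maps
$$T_{u'}(u)=\int_H(\pi(h)u,Du')\,\sigma(h^{-1})y\,dh$$
lie in $\Hom_H(V_\pi^\infty,E)$, and $y^*(T_{u'}(Du))=\mathcal B(u,u')$. They therefore span an infinite dimensional space. The image of a nonzero $T_{u'}$ is an $\mathcal S(H)$-submodule of $E^\infty$ containing nonzero $K_H$-finite vectors. If $E$ is irreducible and admissible, this image is $E^\infty$ by the Casselman--Wallach theorem.
\end{proof}

\section{Examples and Applications}

We identify $\g$ with $\g^*$ by an invariant form. We will use the Hilbert--Mumford criterion \cite{MFK}: the orbit $H_\C\xi$ is closed, with finite stabilizer, if $\lim_{s\to0}\Ad(\gamma(s))\xi$ exists for no nontrivial cocharacter $\gamma$ of $H_\C$. We will also use the following remark. Suppose $\g$ is graded by the eigenvalues of a hyperbolic element $X$, with top degree $k>0$. The top component of $\eta\in\g$ is
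\begin{equation}\label{eq:top}
\eta_k=\lim_{s\to\infty}e^{-ks}\Ad(\exp sX)\eta,
\end{equation}
and so it lies in $\AC(G\cdot\eta)$.

\subsection{Wave Front Sets and Branching Problems}

First let $G=\GL(n+1,\R)$ and $H=\GL(n,\R)$. A regular real matrix is conjugate to a companion matrix. By \eqref{eq:AC} and \eqref{eq:top}, the wave front set of every irreducible tempered representation of a general linear group thus contains the nilpotent Jordan block. Let $\xi\in\g$ be the upper triangular block. The first $n$ coordinates of $\eta e_{n+1},\dots,\eta^ne_{n+1}$ define an $H$-equivariant map from an invariant neighborhood of $\xi$ to $\GL(n,\R)$. Hence $\xi$ is principal, and $q(\xi)$ is again a Jordan block. Theorem \ref{thm:support} recovers the fact, known from Rankin--Selberg theory, that $\supp(\pi|_H)=\widehat H_{\mathrm{temp}}$ for $\pi\in\widehat G_{\mathrm{temp}}$. The multiplicities are at most one \cite{SZ}, so stable points cannot be replaced by principal points in Theorem \ref{thm:mult}.

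Next let $G=\operatorname{SU}(2,1)$ and $H=\SO(2,1)_e$, and let $\pi$ be a quaternionic discrete series representation. Then $\WF(\pi)$ is the full nilpotent cone. From this, Section 8.2 of \cite{HHO} deduces that $\pi|_H$ contains infinitely many discrete series and has unbounded continuous spectrum. We claim that in fact
$$\pi|_H\cong L^2(H)^{\oplus\infty}.$$
Realize both groups with the antidiagonal form, and put
$$\xi=\begin{pmatrix}i&s&-3i/2\\0&-2i&-s\\2i&0&i\end{pmatrix},\qquad s=\pm2.$$
Then $\Tr\xi=\Tr\xi^2=\det\xi=0$, so $\xi\in\WF(\pi)$. Its real part $q(\xi)$ represents either nonzero nilpotent orbit of $H$, according to the sign of $s$. If $\lim_{s\to0}\Ad(\gamma(s))\xi$ existed for some $\gamma\ne1$, the Borel subalgebra of $\h_\C$ defined by $\gamma$ would contain $q(\xi)$. It would be the upper triangular one, forcing $\xi$ to be upper triangular, which it is not. So the orbit is closed and the stabilizer is finite. The stabilizer of $q(\xi)$ is unipotent, and hence $\xi$ is stable with $Z=\{1\}$.

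The wave front set of every $\tau\in\widehat H_{\mathrm{temp}}$ contains a nonzero nilpotent orbit, so Theorem \ref{thm:mult}(b) applies to all $\tau$. Since $\mathfrak a$ acts faithfully on $\g/\h$, we have $\pi|_H=(\pi|_H)_{\mathrm{ac}}$ as in Section \ref{sec:mult}. The claim follows.

\subsection{Wave Front Sets and Harmonic Analysis}

\begin{proof}[Proof of Corollary \ref{cor:split}]
For a cocharacter $\gamma\ne1$ of $H_\C$, let $P_\gamma\subset G_\C$ be the parabolic subgroup defined by its nonnegative weights. The $H_\C$-orbit of the base point in $G_\C/P_\gamma$ is closed, because $P_\gamma\cap H_\C$ is parabolic. It is a proper subset. Otherwise, by counting dimensions, $\h_\C$ would contain all weight spaces of $\gamma$ of nonzero weight, and hence a nonzero ideal of $\g_\C$. This contradicts the hypothesis. There are finitely many $P_\gamma$ up to $H_\C$-conjugacy, so a generic Borel subgroup lies in none of them.

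Real Borel subgroups are Zariski dense. We may thus choose a real Borel subgroup $B$ which lies in no $P_\gamma$, and such that $H_\C\cap P_\alpha=\{1\}$ for the parabolic subgroup $P_\alpha\supset B$ attached to each simple root $\alpha$. Then $\g_{-\alpha}\not\subset\mathfrak b+\h$. Hence no simple root coordinate vanishes identically on $(\mathfrak b+\h)^\perp=\mathfrak n\cap\h^\perp$, where $\mathfrak n$ is the nilradical of $\mathfrak b$. This space therefore contains a regular nilpotent element $\xi$. The stabilizer of $\xi$ in $H$ lies in $B$, so it is trivial. Any parabolic subalgebra containing $\xi$ contains $\mathfrak b$, so $\xi$ is stable by the Hilbert--Mumford criterion.

All regular nilpotent elements are conjugate under $G$, which gives the first statement. If $G=\operatorname{PGL}(n,\R)$, we saw above that $\xi\in\WF(\pi)$ for all $\pi\in\widehat G_{\mathrm{temp}}$. Now apply Theorem \ref{thm:mult}(a).
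\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:so}]
Write $V=\R^{p,q}=\bigoplus V_i$, let $P_i$ be the projection onto the block $V_i$, and let $b=\max\dim V_i$. We construct a stable point of $\h^\perp$ that lies in every tempered wave front set.

First we divide the blocks into two groups, $V=V'\oplus V''$, each having at least $2b$ positive and $2b$ negative dimensions. The polytope
$$\Big\{0\le x_i\le1,\ \sum x_ip_i=p/2,\ \sum x_iq_i=q/2\Big\}$$
has a vertex with at most two nonintegral coordinates. Rounding these to the nearest integer changes each sum by at most $b$. As $p,q\ge6b$, this gives the division.

Choose an orthogonal basis of each block of $V'$. We color these vectors with $b$ colors, so that no block repeats a color and each color has at least two vectors of each sign. To do so, regard the vectors as the edges of a bipartite graph joining blocks to signs. Split each sign vertex into vertices of degree $b$ and at most one vertex of smaller degree, and apply K\"onig's edge coloring theorem.

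For each color $a$, choose a null vector $u_a$ which is a combination, with nonzero coefficients, of the vectors of that color. Define $T'\colon\R^b\to V'$ by $T'e_a=u_a$, and let $T'^*$ be its adjoint. The image of $T'$ is totally isotropic. For each block of $V'$, the map $P_iT'$ is onto $V_i$, so $T'^*$ is injective on $V_i$. The matrices $S_i=T'^*P_iT'$ are diagonal. For generic coefficients, the $b$ vectors $((S_i)_{aa})_i$ are pairwise nonproportional. The span of the $S_i$ then contains matrices $S,\widetilde S$ such that $S$ is invertible and $S^{-1}\widetilde S$ has distinct eigenvalues. Construct $T''$ and matrices $S_j$ for $V''$ in the same way.

Let $A$ be an invertible $b\times b$ matrix with no zero entry, and put
$$\xi=T'AT''^*-T''A^tT'^*\in\mathfrak{so}(V).$$
Its diagonal blocks vanish, so $\xi\in\h^\perp$. We claim that $\xi$ and the $P_i$ act irreducibly on $V_\C$. Let $E\ne0$ be invariant, and let $F',F''\subset\C^b$ be its preimages under $T',T''$. Applying $\xi$ to a nonzero vector of $E$ lying in one block shows that $F'$ or $F''$ is nonzero. Invariance gives $A^tS_iF'\subset F''$ and $AS_jF''\subset F'$. Hence $\dim F'=\dim F''$, and $A^t\widetilde SF'\subset F''=A^tSF'$. So $F'$ is preserved by $S^{-1}\widetilde S$ and is a coordinate subspace. The same holds for $F''$. As $F''=A^tF'$ contains a vector with no zero coordinate, $F'=F''=\C^b$. Applying the $P_i$ gives $E=V_\C$.

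By Schur's lemma, the stabilizer of $\xi$ in $H$ is $Z$. If $\lim_{s\to0}\Ad(\gamma(s))\xi$ exists, then the top weight space of $\gamma$ in $V_\C$ is invariant under $\xi$ and the $P_i$. So $\gamma$ is scalar, and hence trivial. Thus $\xi$ is stable.

The image $W$ of $\xi$ is totally isotropic of dimension $2b$. Grade $\g$ by the element acting by $1$ on $W$, by $-1$ on a dual isotropic subspace, and by $0$ on their orthogonal complement. The top piece is $\Lambda^2W$, and $\xi$ is a nondegenerate element of it. Let $\pi\in\widehat G_{\mathrm{temp}}$ and $\eta\in\mathcal O_\pi$. As $\eta$ is regular, the closure of $\C^\times G_\C\eta$ contains the nilpotent cone \cite{Kos1}, and in particular $\xi$. So the Pfaffian of the top component, a homogeneous polynomial, does not vanish identically on $G\eta$. By \eqref{eq:AC} and \eqref{eq:top}, $\WF(\pi)$ contains a nondegenerate element of $\Lambda^2W$. These elements form a single orbit of $\GL(W)\subset G$, so $\xi\in\WF(\pi)$.

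Theorem \ref{thm:mult}(a) now gives $L^2(G/H)_{\mathrm{ac}}\cong L^2(G/Z)^{\oplus\infty}$. This is equivalent to $L^2(G/Z)$, since the tempered representations of $G$ are infinite dimensional. Finally, by \cite[Example 4.3]{MO}, $L^2(G/H)=L^2(G/H)_{\mathrm{ac}}$ whenever $2b\le p+q+1$.
\end{proof}

The same point $\xi$ and Theorem \ref{thm:regular} show that, for these pairs, $\pi|_H\cong L^2(H,\chi)^{\oplus\infty}$ for every $\pi\in\widehat G_{\mathrm{temp}}$ on which $Z$ acts by $\chi$.

\subsection{Wave Front Sets and Tensor Products}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Let $\g_\theta$ be the highest restricted root space. We first show that $\g_\theta\subset\WF(\pi_i)$. As $\pi_i$ is infinite dimensional, $\WF(\pi_i)$ is nonzero and spans $\g$. By \eqref{eq:top}, it contains the $\g_\theta$-component of each of its elements, so it contains a ray in $\g_\theta$. If $\dim\g_\theta>1$, all such rays are conjugate and we are done.

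Suppose $\dim\g_\theta=1$ and only one ray occurs. Then the $\g_\theta$-coordinate has constant sign on $\WF(\pi_i)$. By the Iwasawa decomposition, this coordinate does not vanish identically on any nonzero $K$-orbit. Its average over $K$ is therefore a $K$-invariant functional of strictly constant sign on $\WF(\pi_i)\setminus\{0\}$. It is given by a central element $X$ of $\mathfrak k$, so $G$ is of Hermitian type. By \cite[Theorem 8.2.4]{Hor}, all matrix coefficients of $\pi_i$, restricted to the circle $\exp\R X$, are microlocally smooth in one fixed direction. The eigenvalues of $-i\,d\pi_i(X)$ are then bounded on one side. So $\pi_i$ is a highest or lowest weight module, contrary to assumption.

Fix $0\neq Y\in\g_\theta$. The closure of $G_\C Y$ contains the long root elements of each simple factor of $\g_\C$. By \cite{CSUW}, a complex simple Lie algebra of rank $r$ is generated by at most $2r$ long root elements. Generation is a Zariski open condition, so there are $\xi_1,\dots,\xi_{2\ell}\in G\cdot Y$ which generate $\g$. Put
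$$\xi=(\xi_1,-\xi_1,\dots,\xi_{2\ell},-\xi_{2\ell},0,\dots,0)\in\g^N.$$
This point annihilates the diagonal. Its entries lie in no proper parabolic subalgebra, and their common stabilizer is the center $Z$ of $G$. So $\xi$ is stable for the diagonal subgroup $G\subset G^N$.

The wave front set of an irreducible representation is the support of the Fourier transform of the leading term of its character at the identity \cite{BV,R3,ScV}. Hence $\WF(\pi_1\boxtimes\cdots\boxtimes\pi_N)=\prod_i\WF(\pi_i)$, which contains $\xi$. The first statement follows from Theorem \ref{thm:regular}(a).

The $K$-finite coefficients of each $\pi_i$ lie in $L^p(G)$ for some finite $p$ \cite{Co}. Those of a tempered representation lie in $L^{2+\epsilon}(G)$ for all $\epsilon>0$. If some $\pi_i$ is tempered, products of these coefficients lie in $L^2(G)$ by H\"older's inequality. The tensor product then embeds in a multiple of $L^2(G,\chi)$, which gives the second statement.
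\end{proof}

To see that $N$ must grow linearly with $\ell$, take spherical unitary principal series of $\SO(n,1)_e$. As a representation of $K=\SO(n)$, their tensor product is $L^2((S^{n-1})^N)$, so each of its $K$-types has an $\SO(n-N)$-fixed vector. When $N<\lfloor n/2\rfloor$, this excludes some $K$-types of $L^2(G)$.

\end{document}
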